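\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\ot}{\mathbin{\overline{\otimes}}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Maximal averages via Doob's inequality]
{Noncommutative Maximal Averages over Submanifolds via Doob's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lai and Liu that operator-valued
maximal averages over a submanifold of finite type, or over a polynomial
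image, are bounded on noncommutative $L^p$ for all $1<p\le\infty$. Each
dyadic average is smoothed by a random walk whose steps are built from the
averages $L,2L,3L,\dots$ scales below it. The smoothed family is dominated
by $L$ averaged martingales, and it differs from the original family by
$O(2^{-\eps L})$ in $L^2$. Interpolation then gives the theorem. No
Calder\'on--Zygmund decomposition, Littlewood--Paley inequality or lifting to
higher dimensions is needed. The same argument proves the corresponding
maximal ergodic inequalities directly.
\end{abstract}

\maketitle

\section{Introduction and the main results}

\subsection{Background and motivation}
A family of positive operators need not have a supremum, so a noncommutative
maximal inequality asks instead for a common majorant with controlled $L^p$
norm. This formulation goes back to Pisier \cite{Pisier} and to Junge
\cite{Junge}, who proved Doob's inequality in it. The maximal ergodic
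theorems of Junge and Xu \cite{JX} and Mei's Hardy--Littlewood inequality
\cite{Mei} followed.

Lai and Liu \cite{LL} recently treated averages over lower-dimensional sets.
They embed the averages in an analytic family and prove a weak type $(1,1)$
estimate for its regularized members. That step is long, because the
off-diagonal terms of the noncommutative Calder\'on--Zygmund decomposition
must be controlled for rough kernels. The purpose of this paper is to obtain
their $L^p$ theorem without it. The only maximal inequality that we quote is
Doob's.

\subsection{Classical averages and geometric setting}
Let $B_k(r)=\{t\in\R^k:|t|<r\}$. For a smooth map $\gamma:\R^k\to\R^n$, put
\[
 M_r(f)(x)=\frac1{|B_k(r)|}\int_{|t|<r}f(x-\gamma(t))\,dt .
\]
We write $M_r^P$ when $\gamma$ is a polynomial map $P$. For scalar $f$, the
maximal theory of these averages is due to Nagel, Rivi\`ere and Wainger
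\cite{NRW} and to Stein and Wainger \cite{SW}; see \cite[Chapter XI]{Stein}.

\begin{definition}
The map $\gamma$ is of \emph{finite type} at $0$ if there is an integer
$d\ge1$ such that no $\xi\ne0$ is orthogonal to all the vectors
$\partial^\alpha\gamma(0)$, $1\le|\alpha|\le d$. The least such $d$ is the
\emph{type}.
\end{definition}

\subsection{Notation and main results}
Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace,
and let $\A=L^\infty(\R^n)\ot\M$. The symbol $\|\sup_i x_i\|_p$ denotes the
norm of the family $\{x_i\}$ in the noncommutative space
$L^p(\ell^\infty)$; see Appendix \ref{app}.

\medskip\noindent\textbf{(A) Finite-type and polynomial averages.}
The following are Theorems 1.3 and 1.4 of \cite{LL}.

\begin{theorem}\label{thm:type}
Let $\gamma$ be of finite type at $0$, with $\gamma(0)=0$. For
$1<p\le\infty$,
\[
 \Big\|\sup_{0<r<1}M_r(f)\Big\|_{L^p(\A)}\lesssim_{p,\gamma}\|f\|_{L^p(\A)}.
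\]
\end{theorem}

\begin{theorem}\label{thm:poly}
Let $P:\R^k\to\R^n$ be a polynomial map of degree at most $d$. For
$1<p\le\infty$,
\[
 \Big\|\sup_{r>0}M_r^P(f)\Big\|_{L^p(\A)}\lesssim_{p,k,d}\|f\|_{L^p(\A)}.
\]
\end{theorem}

\noindent\textbf{(B) Ergodic averages.}
Let $\N$ be a von Neumann algebra with a normal semifinite faithful trace.
Let $s\mapsto T_s$ be a $w^*$-continuous action of $\R^n$ on $\N$ by
trace-preserving $*$-automorphisms. Put
\[
 N_r(a)=\frac1{|B_k(r)|}\int_{|t|<r}T_{\gamma(t)}(a)\,dt,
\]
and write $N_r^P$ when $\gamma=P$. The next statement consists of Theorems
1.6 and 1.7 of \cite{LL}.

\begin{theorem}\label{thm:erg}
Let $\gamma$ and $P$ be as in Theorems \ref{thm:type} and \ref{thm:poly}.
For $1<p\le\infty$ and $a\in L^p(\N)$,
\[
 \Big\|\sup_{0<r<1}N_r(a)\Big\|_p\lesssim_{p,\gamma}\|a\|_p,
 \qquad
 \Big\|\sup_{r>0}N_r^P(a)\Big\|_p\lesssim_{p,k,d}\|a\|_p .
\]
\end{theorem}

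Theorems \ref{thm:type} and \ref{thm:poly} are the special case $\N=\A$,
$(T_sf)(x)=f(x-s)$. We therefore work with a general action throughout, and
no transference is needed.

The paper \cite{LL} also contains a theorem on variable hypersurfaces, which
is proved there by an independent method and is not considered here. The
auxiliary weak type $(1,1)$ estimate of \cite{LL} is bypassed, not reproved.

\subsection{Proof ideas and earlier work}
Rota \cite{Rota} observed that the partial products of symmetrized
probability measures $\sigma_j*\tilde\sigma_j$ are averages of a single
martingale, so that Doob's inequality controls them. Our starting point is
that \emph{every} probability measure $\mu_j$ is at most four times such a
factor: take $\sigma_j=\frac12(\delta_0+\mu_j)$. Now let $\mu_j$ be the
average at scale $2^j$, and form Rota's products along an arithmetic
progression of step $L$. The last factor of each product dominates
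$\frac14\mu_j$. The other factors live at least $L$ scales lower, so in $L^2$
they hardly change $\mu_j$. Since there are only $L$ progressions, we get an
approximation with linear cost in every $L^q$ and exponentially small error
in $L^2$.

The ingredients have the following sources. Lemma \ref{lem:rota} is Rota's
argument. Its noncommutative form is due to Anantharaman-Delaroche \cite{AD},
who followed Bufetov \cite{Buf} in applying it to spherical averages on free
groups. Fourier hypotheses of the kind in Theorem \ref{thm:model} come from
Duoandikoetxea and Rubio de Francia \cite{DR}, whose proof is a bootstrap
based on Littlewood--Paley theory. A loss linear in the number of skipped
scales is familiar from the shifted maximal function (see
\cite[Theorem 4.1]{Mus}). Passing to well-separated scales, and interpolating
a slowly growing $L^q$ bound with a decaying $L^2$ bound, are also standard
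devices. Both occur in Bourgain's work \cite{Bou} on discrete polynomial
averages, whose noncommutative counterpart is \cite{HLRW}.

Apart from \cite{LL}, the closest earlier result is the criterion of Hong,
Wang and Wang \cite[Criterion 2]{HWW}. It gives maximal inequalities for all
$p>1$ for positive symmetric multipliers, under bounds similar to
\eqref{eq:hyp}. Its proof uses Markov semigroups, noncommutative
Littlewood--Paley--Stein estimates for $p<2$ and a noncommutative bootstrap.
Our contribution is the approximation \eqref{eq:nu}, which makes these tools
unnecessary for averages over $\R^n$. We have not found it in the literature,
even for scalar functions.

\subsection{Organization of the paper}
Section \ref{sec:model} states a maximal theorem for lacunary sequences of
measures, together with two propositions. The propositions are proved in
Sections \ref{sec:L2} and \ref{sec:Lq}, and the theorem in Section
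\ref{sec:Lp}. Section \ref{sec:sub} applies it to submanifolds. Appendix
\ref{app} states the standard results that we quote, labelled (A1)--(A5).

\medskip\noindent\emph{Notation.}
We write $X\lesssim_\alpha Y$ if $X\le CY$ with $C$ depending only on
$\alpha$. For a finite real Borel measure $\mu$ on $\R^n$, set
\[
 \tilde\mu(E)=\mu(-E),\qquad
 \wh\mu(\xi)=\int e^{-2\pi i s\cdot\xi}\,d\mu(s),\qquad
 T_\mu a=\int T_sa\,d\mu(s).
\]
Then $T_{\mu*\mu'}=T_\mu T_{\mu'}$, and $T_\mu$ preserves self-adjointness.
If $0\le\mu\le\mu'$ and $a\ge0$, then $0\le T_\mu a\le T_{\mu'}a$. Every
$a\in L^p(\N)$ is a combination $a_1-a_2+ia_3-ia_4$ of positive elements of
norm at most $\|a\|_p$. Hence it suffices to prove each maximal inequality
below for $a\ge0$.

\section{A model case: lacunary sequences of measures}\label{sec:model}

\begin{theorem}\label{thm:model}
Let $\mu_1,\dots,\mu_J$ be Borel probability measures on $\R^n$, and let
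$A\ge1$ and $0<\eps<1$. Suppose that there are functions
$\lambda_j:\R^n\to[0,\infty)$ with $\lambda_{j+1}\ge2\lambda_j$ and
\begin{equation}\label{eq:hyp}
 |1-\wh{\mu_j}(\xi)|\le A\lambda_j(\xi),\qquad
 |\wh{\mu_j}(\xi)|\le A\lambda_j(\xi)^{-\eps}\qquad(\xi\in\R^n),
\end{equation}
the second condition being void where $\lambda_j(\xi)=0$. Then, for
$1<p<\infty$,
\[
 \Big\|\sup_{1\le j\le J}T_{\mu_j}a\Big\|_p\lesssim_{p,A,\eps}\|a\|_p .
\]
\end{theorem}

For $1\le j\le J$, define the probability measures
\[
 \sigma_j=\tfrac12(\delta_0+\mu_j),\qquad
 \kappa_j=\sigma_j*\tilde\sigma_j
 =\tfrac14(\delta_0+\mu_j+\tilde\mu_j+\mu_j*\tilde\mu_j).
\]
Since $\wh{\kappa_j}=|\wh{\sigma_j}|^2$ and
$1-|\wh{\sigma_j}|^2\le2|1-\wh{\sigma_j}|=|1-\wh{\mu_j}|$, we have
\begin{equation}\label{eq:kappa}
 \mu_j\le4\kappa_j,\qquad 0\le\wh{\kappa_j}\le1,\qquad
 1-\wh{\kappa_j}\le A\lambda_j .
\end{equation}
For an integer $L\ge1$, define the \emph{smoothed family}
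\begin{equation}\label{eq:nu}
 \nu_j^L=\mu_j*\kappa_{j-L}*\kappa_{j-2L}*\cdots,
\end{equation}
where only factors with positive index are included. In particular,
$\nu_j^L=\mu_j$ when $L\ge J$.

\begin{proposition}\label{prop:L2}
For all $L\ge1$,
\[
 \Big\|\sup_jT_{\mu_j-\nu_j^L}a\Big\|_2
 \lesssim_{A,\eps}2^{-\eps L}\|a\|_2 .
\]
\end{proposition}

\begin{proposition}\label{prop:Lq}
For all $L\ge1$ and $1<q<\infty$,
\[
 \Big\|\sup_jT_{\nu_j^L}a\Big\|_q\lesssim_qL\,\|a\|_q .
\]
\end{proposition}

\section{$L^2$-boundedness of the error}\label{sec:L2}

\begin{proof}[Proof of Proposition \ref{prop:L2}]
Fix $\xi$ and put $u_j=2^{-L}\lambda_j(\xi)$. For numbers $z_m\in[0,1]$ we
have $1-\prod z_m\le\sum(1-z_m)$. By \eqref{eq:kappa} and the bound
$\lambda_{j-mL}\le2^{-mL}\lambda_j$, it follows that
\[
 0\le1-\prod_{1\le m<j/L}\wh{\kappa_{j-mL}}(\xi)\le\min\{1,2Au_j\}.
\]
Multiplying the middle term by $\wh{\mu_j}(\xi)$ gives
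$\wh{\mu_j}(\xi)-\wh{\nu_j^L}(\xi)$. This difference therefore vanishes if
$u_j=0$. Otherwise \eqref{eq:hyp} gives
\[
 \big|\wh{\mu_j}(\xi)-\wh{\nu_j^L}(\xi)\big|
 \le2A^2\,2^{-\eps L}\min\{u_j^{-\eps},u_j^{1-\eps}\}.
\]
Each interval $[2^i,2^{i+1})$, $i\in\Z$, contains at most one $u_j$. Summing
two geometric series, we obtain
\begin{equation}\label{eq:sum}
 \sum_j\big|\wh{\mu_j}(\xi)-\wh{\nu_j^L}(\xi)\big|^2
 \lesssim_{A,\eps}2^{-2\eps L}\qquad\text{uniformly in }\xi .
\end{equation}

Let $a\ge0$. The elements $x_j=T_{\mu_j-\nu_j^L}a$ are self-adjoint. The
square root is operator monotone, so
$\pm x_j\le|x_j|\le(\sum_ix_i^2)^{1/2}$. By (A1), the Plancherel formula (A4)
and \eqref{eq:sum},
\[
 \Big\|\sup_jx_j\Big\|_2^2\le\sum_j\|x_j\|_2^2
 \lesssim_{A,\eps}2^{-2\eps L}\|a\|_2^2 .\qedhere
\]
\end{proof}

\section{$L^q$-boundedness of the smoothed family}\label{sec:Lq}

\begin{lemma}[Rota's argument]\label{lem:rota}
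Let $\omega_1,\dots,\omega_m$ be Borel probability measures on $\R^n$, and
put $\pi_i=\omega_1*\cdots*\omega_i$. For $1<q<\infty$ and positive
$a\in L^q(\N)$, there is a positive $b\in L^q(\N)$ with
\[
 T_{\tilde\pi_i*\pi_i}a\le b\quad(1\le i\le m),\qquad
 \|b\|_q\lesssim_q\|a\|_q .
\]
\end{lemma}

\begin{proof}
Give $\Omega=(\R^n)^m$ the probability
$\mathbb P=\omega_1\otimes\cdots\otimes\omega_m$, and put
\[
 F(y)=T_{y_1+\cdots+y_m}a,\qquad y=(y_1,\dots,y_m)\in\Omega .
\]
Then $F$ is a positive element of
$L^q(\Omega;L^q(\N))=L^q(L^\infty(\Omega)\ot\N)$, of norm $\|a\|_q$. Let
$E_i$ denote integration in the variables $y_1,\dots,y_i$. These maps are the
trace-preserving conditional expectations onto a decreasing sequence of
subalgebras. Doob's inequality (A2) gives a positive $G$ with
$\|G\|_q\lesssim_q\|a\|_q$ such that, for all $i$ and almost every $y$,
\[
 E_iF(y)=T_{y_{i+1}+\cdots+y_m}T_{\pi_i}a\le G(y).
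\]
Apply the positive map $T_{-(y_1+\cdots+y_m)}$ to both sides and integrate
over $\Omega$. The law of $-(y_1+\cdots+y_i)$ is $\tilde\pi_i$, so
\[
 T_{\tilde\pi_i}T_{\pi_i}a\le
 b:=\int_\Omega T_{-(y_1+\cdots+y_m)}G(y)\,d\mathbb P(y).
\]
Finally, $\|b\|_q\le\int_\Omega\|G(y)\|_q\,d\mathbb P(y)\le\|G\|_q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Lq}]
Let $a\ge0$. For $1\le c\le\min\{L,J\}$, apply Lemma \ref{lem:rota} to the
sequence $\sigma_c,\sigma_{c+L},\sigma_{c+2L},\dots$, and call the majorant
$b_c$. By \eqref{eq:kappa},
\[
 \nu_j^L\le4\,\kappa_j*\kappa_{j-L}*\kappa_{j-2L}*\cdots .
\]
If $j\equiv c\pmod L$, the right side is four times one of the measures
$\tilde\pi_i*\pi_i$ of that sequence, because convolution is commutative.
Hence $0\le T_{\nu_j^L}a\le4\sum_cb_c$ for every $j$. The sum has at most $L$
terms, and (A1) gives the result.
\end{proof}

\section{$L^p$-boundedness}\label{sec:Lp}

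\begin{proof}[Proof of Theorem \ref{thm:model}]
Choose $1<q<\infty$ and $0<\theta<1$, depending only on $p$, such that
$1/p=(1-\theta)/q+\theta/2$. Consider the linear maps
\[
 U_La=\big\{T_{\nu_j^{L+1}-\nu_j^L}a\big\}_{1\le j\le J}.
\]
By Propositions \ref{prop:L2} and \ref{prop:Lq} and the triangle inequality,
$U_L$ has norm $O(2^{-\eps L})$ from $L^2(\N)$ to $L^2(\N;\ell^\infty)$, and
norm $O(L)$ from $L^q(\N)$ to $L^q(\N;\ell^\infty)$. By interpolation (A3),
its norm from $L^p(\N)$ to $L^p(\N;\ell^\infty)$ is
$O(L2^{-\eps\theta L})$. Since
\[
 \mu_j=\nu_j^1+\sum_{L=1}^{J-1}(\nu_j^{L+1}-\nu_j^L),
\]
Proposition \ref{prop:Lq} for the first term yields
\[
 \Big\|\sup_jT_{\mu_j}a\Big\|_p\lesssim_{p,A,\eps}
 \Big(1+\sum_{L\ge1}L2^{-\eps\theta L}\Big)\|a\|_p .\qedhere
\]
\end{proof}

\section{Averages over submanifolds}\label{sec:sub}

For $p=\infty$, Theorem \ref{thm:erg} holds because each average is a
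contraction on $\N$. From now on $1<p<\infty$.

\subsection{Admissible scales}
Let $\gamma$ be smooth with $\gamma(0)=0$, and fix an integer $d\ge1$ and a
constant $K\ge1$. For $j\in\Z$, put
\[
 \lambda_j(\xi)=\max_{1\le|\alpha|\le d}
 2^{j|\alpha|}\,|\xi\cdot\partial^\alpha\gamma(0)| .
\]
Clearly $\lambda_{j+1}\ge2\lambda_j$. We call $j$ \emph{admissible} if
\begin{equation}\label{eq:adm}
 2^{j(d+1)}|\xi\cdot\partial^\beta\gamma(t)|\le K\lambda_j(\xi)
 \qquad\text{for all }|\beta|=d+1,\ |t|\le2^j,\ \xi\in\R^n .
\end{equation}

\begin{proposition}\label{prop:adm}
Let $\rho=(4\sqrt k\,e^kK)^{-1}$, and let $\mathcal R$ be the union of the
intervals $(\rho2^{j-1},\rho2^j]$ over all admissible $j$. Then
\[
 \Big\|\sup_{r\in\mathcal R}N_r(a)\Big\|_p\lesssim_{p,k,d,K}\|a\|_p .
\]
\end{proposition}

\begin{proof}
Fix a smooth probability density $\eta$, depending only on $k$ and $\rho$,
that is supported in $B_k(2\rho)$ and equals a positive constant on
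$B_k(\rho)$. Let $\mu_j$ be the image of $\eta(t)\,dt$ under
$t\mapsto\gamma(2^jt)$. For $a\ge0$ and $\rho2^{j-1}<r\le\rho2^j$,
\[
 0\le N_r(a)\le\frac{2^k}{|B_k(\rho)|}\int_{|t|<\rho}T_{\gamma(2^jt)}a\,dt
 \le C\,T_{\mu_j}a,
\]
with $C$ depending only on $k$ and $K$. By (A1), it is enough to bound
$\|\sup_jT_{\mu_j}a\|_p$ uniformly over finite sets of admissible $j$. List
such a set in increasing order. By Theorem \ref{thm:model}, we need only
verify \eqref{eq:hyp} for each admissible $j$, with $\eps=1/(d+1)$ and $A$
depending only on $k,d,K$.

Fix $j$ and $\xi$, and write $\lambda=\lambda_j(\xi)$ and
$h(t)=\xi\cdot\gamma(2^jt)$. Then
\[
 \wh{\mu_j}(\xi)=\int e^{-2\pi ih(t)}\eta(t)\,dt .
\]
We have $h(0)=0$, and the derivatives of $h$ at $0$ of orders $1,\dots,d$ are
bounded by $\lambda$. By \eqref{eq:adm}, those of order $d+1$ are bounded by
$K\lambda$ on the unit ball. Taylor's formula and the identity
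$\sum_\alpha1/\alpha!=e^k$ give
\begin{equation}\label{eq:taylor}
 |\partial^\beta h(t)|\le e^kK\lambda
 \qquad(0\le|\beta|\le d+1,\ |t|\le1).
\end{equation}
The case $\beta=0$ shows that $|1-\wh{\mu_j}(\xi)|\le2\pi e^kK\lambda$, which
is the first bound in \eqref{eq:hyp}.

The second bound is trivial if $\lambda\le1$, so let $\lambda>1$. By the
definition of $\lambda$, there is an $\alpha$ with $1\le|\alpha|\le d$ and
$|\partial^\alpha h(0)|=\lambda$. By \eqref{eq:taylor} and the choice of
$\rho$, on $B_k(2\rho)$ we have
\[
 |\partial^\alpha h|\ge\lambda-2\rho\sqrt k\,e^kK\lambda=\lambda/2 .
\]
Thus the phase $\phi=-2h/\lambda$ satisfies $|\partial^\alpha\phi|\ge1$ on
the support of $\eta$, and its derivatives of order at most $d+1$ are bounded
by $2e^kK$ on the unit ball. Van der Corput's lemma (A5), with
$\Lambda=\pi\lambda$, gives
\[
 |\wh{\mu_j}(\xi)|\lesssim_{k,d,K}\lambda^{-1/|\alpha|}
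 \le\lambda^{-1/(d+1)} .\qedhere
\]
\end{proof}

\subsection{The polynomial case}
Replacing $P$ by $P-P(0)$ and $a$ by $T_{P(0)}a$, we may assume $P(0)=0$. We
may also assume $d\ge1$. For $\gamma=P$, the left side of \eqref{eq:adm}
vanishes. So every $j$ is admissible with $K=1$, and
$\mathcal R=(0,\infty)$. Proposition \ref{prop:adm} gives the second
inequality of Theorem \ref{thm:erg}, and hence Theorem \ref{thm:poly}.\qed

\subsection{The finite-type case}
Let $d$ be the type of $\gamma$ at $0$. Then $\lambda_0$ is a norm on $\R^n$,
so $\lambda_0(\xi)\ge c|\xi|$ for some $c>0$. For $j\le0$, it follows that
$\lambda_j(\xi)\ge c2^{jd}|\xi|$. For the same $j$, the left side of
\eqref{eq:adm} is at most $C_\gamma2^{jd}|\xi|$, where $C_\gamma$ bounds the
derivatives of $\gamma$ of order $d+1$ on the unit ball. Hence every $j\le0$
is admissible with $K=\max\{1,C_\gamma/c\}$, and Proposition \ref{prop:adm}
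controls the radii $0<r\le\rho$.

For $\rho<r<1$ and $a\ge0$, we have $0\le N_r(a)\le\rho^{-k}N_1(a)$, and
$\|N_1(a)\|_p\le\|a\|_p$. Adding the two majorants proves the first
inequality of Theorem \ref{thm:erg}, and hence Theorem \ref{thm:type}.\qed

\appendix
\section{Preliminaries}\label{app}

We list the quoted results. For $1\le p\le\infty$ and an index set $I$, the
norm of $L^p(\N;\ell^\infty(I))$ is
\[
 \Big\|\sup_{i\in I}x_i\Big\|_p=
 \inf\Big\{\|v\|_{2p}\,\sup_{i\in I}\|y_i\|_\infty\,\|w\|_{2p}:
 x_i=vy_iw\ \text{for all }i\Big\}.
\]
For $p=\infty$ it equals $\sup_i\|x_i\|_\infty$.

\medskip\noindent\textbf{(A1) Majorants} (\cite[Section 2]{JX}; see also
\cite[Chapter 1]{HWW}). This norm is the supremum of the norms of the finite
subfamilies. If the $x_i$ are self-adjoint, it equals
\[
 \inf\{\|b\|_p: b\ge0,\ -b\le x_i\le b\text{ for all }i\}.
\]

\medskip\noindent\textbf{(A2) Doob's inequality} (\cite{Junge}). Let
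$E_1,\dots,E_m$ be the trace-preserving conditional expectations of a
semifinite von Neumann algebra onto a monotone sequence of subalgebras on
which the trace is semifinite. For $1<q<\infty$ and positive $F\in L^q$,
there is a positive $G\in L^q$ with $E_iF\le G$ for all $i$ and
$\|G\|_q\lesssim_q\|F\|_q$. (The sequence is finite, so its direction is
immaterial.) In this tracial form the inequality also follows from
Cuculescu's weak type estimate \cite{Cuc} and \cite[Theorem 3.1]{JX}.

\medskip\noindent\textbf{(A3) Interpolation} (\cite[Proposition 2.5]{JX}).
Let $1\le p_0,p_1\le\infty$, $0<\theta<1$ and
$1/p=(1-\theta)/p_0+\theta/p_1$. Then $L^p(\N;\ell^\infty)$ is isometrically
the complex interpolation space
$(L^{p_0}(\N;\ell^\infty),L^{p_1}(\N;\ell^\infty))_\theta$. Consequently, a
linear map of norm at most $C_i$ from $L^{p_i}(\N)$ to
$L^{p_i}(\N;\ell^\infty)$, $i=0,1$, has norm at most
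$C_0^{1-\theta}C_1^\theta$ from $L^p(\N)$ to $L^p(\N;\ell^\infty)$.

\medskip\noindent\textbf{(A4) The Plancherel formula.}
For $1\le p<\infty$, the action extends to a strongly continuous group of
positive isometries of $L^p(\N)$, and the integrals in this paper are Bochner
integrals. For $a\in L^2(\N)$, Bochner's theorem represents the positive
definite function $s\mapsto\langle T_sa,a\rangle$ as
$\int e^{-2\pi is\cdot\xi}\,dm_a(\xi)$, where $m_a$ is a positive measure of
mass $\|a\|_2^2$. Expanding the square gives
\[
 \|T_\mu a\|_2^2=\int_{\R^n}|\wh\mu(\xi)|^2\,dm_a(\xi).
\]
For translations on $\A$, one has
$dm_f(\xi)=\|\wh f(\xi)\|_{L^2(\M)}^2\,d\xi$.

\medskip\noindent\textbf{(A5) Van der Corput's lemma}
(\cite[Chapter VIII, \S2.2, Proposition 5]{Stein}). Let $\eta$ be smooth and
supported in the unit ball of $\R^k$. Let $\phi$ be smooth and real-valued,
with $|\partial^\alpha\phi|\ge1$ on the support of $\eta$ for some
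$|\alpha|\ge1$. Then, for $\Lambda>0$,
\[
 \Big|\int e^{i\Lambda\phi(t)}\eta(t)\,dt\Big|
 \le C\Lambda^{-1/|\alpha|}\big(\|\eta\|_\infty+\|\nabla\eta\|_1\big),
\]
where $C$ depends only on $k$, $|\alpha|$ and an upper bound for the
$C^{|\alpha|+1}$ norm of $\phi$ on the unit ball.

\end{document}
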